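\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\def\cf{\mathbf{1}}
\def\EV{\mathbf{E}}
\def\Pr{\mathbf{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cE{\mathcal{E}}
\def\e{\epsilon}
\def\d{\delta}

\begin{document}

\title{The gaps between the quantiles of a random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sort the positions of a random walk of $n$ steps. We prove that for every recurrent walk whose steps have a density, the gaps around the $k$th smallest position are asymptotically independent exponential variables divided by a common random rate, whenever $k$ and $n-k$ tend to infinity. No symmetry, moment or domain of attraction is assumed, and there is no averaging over $k$. For steps of finite variance this proves the universality conjectures of Schehr and Majumdar at the edge, and of Lacroix-A-Chez-Toine, Majumdar and Schehr in the bulk. There we also identify the bulk rates, jointly with the path, through the quantile transform of Brownian motion. Our general hypothesis is a condition on the Green function, which for symmetric walks is also necessary. It fails for some atomless step laws. For the centered walk with steps $1-\omega$ and $-\omega$, it holds exactly when $q^2\operatorname{dist}(q\omega,\Z)\to\infty$.
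\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A centered walk of $n$ steps with unit variance leaves its points in a region of width about $\sqrt n$. Once they are sorted, neighbors lie about $n^{-1/2}$ apart, and they are closest where the walk has lingered. The quantile transform of Assaf, Forman and Pitman \cite{AFP} records this local density as a function of rank. If $B$ is Brownian motion on $[0,1]$, $\ell$ is its local time profile and $A$ is the quantile function of its occupation measure, then the transform is
\begin{equation}\label{eq:Q}
 Q(B)(u)=\tfrac12\ell(A(u))+(A(u))_+-(A(u)-B(1))_+ ,
\end{equation}
and they show that it has the law of the Vervaat transform of $B$. In this paper we pass from the density of the sorted points to the points themselves, and we do so for general walks.

Let $S_m=X_1+\dots+X_m$ have i.i.d.\ real steps. Write $M_{0,n}\le\dots\le M_{n,n}$ for the values $S_0,\dots,S_n$ in increasing order. The \emph{gaps} are
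\[ D_{k,n}:=M_{k,n}-M_{k-1,n}. \]
Schehr and Majumdar \cite{SM} computed the law of a gap for Laplace steps, letting first $n$ and then $k$ tend to infinity. In the form given to it by Pitman and Tang \cite{PT2}, their result is
\begin{equation}\label{eq:SM}
 \sqrt k\,D_{k,\infty}/\sigma\ \Rightarrow\ \cE/(2\chi_3).
\end{equation}
Here $\sigma^2$ is the step variance, $\cE$ is a standard exponential variable, and $\chi_3$ is the length of an independent standard Gaussian vector in $\R^3$. They conjectured \eqref{eq:SM} for every symmetric step density of finite variance. Lacroix-A-Chez-Toine, Majumdar and Schehr \cite{LMS} made the corresponding computation and conjecture in the bulk, where $k/n\to u\in(0,1)$.

Both conjectures are special cases of our main result, Theorem \ref{thm:main}. Call the walk \emph{flat} if there are scales $\d_N\to0$ at which its Green function up to time $N$ looks like Lebesgue measure. Every recurrent walk with a step density is flat. We prove that for a flat walk, if $k\le n-k$ and $k\to\infty$, then along subsequences
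\begin{equation}\label{eq:intro}
 (D_{k+i,n}/\d_k)_{i\in\Z}\ \Rightarrow\ (\cE_i/\Lambda)_{i\in\Z}.
\end{equation}
The $\cE_i$ are i.i.d.\ standard exponential variables, and $\Lambda$ is an independent positive variable with explicit moments. In particular $D_{k,n}/(D_{k,n}+D_{k+1,n})$ converges to the uniform law along the full sequence. For symmetric walks, flatness is necessary as well as sufficient.

The difficulty is that the rank is prescribed exactly. A point near the $k$th one is found by a local condition, but its rank depends on the whole path. We compute moments by marking several nearby points and cutting the path in two:
\[
 \text{marked walk}\ \longmapsto\ (\text{chain of near-bridges},\ \text{remaining walk}).
\]
The chain runs from the first mark to the last. If all the marks were at the same height, then the remaining walk would contribute a factor of exactly $1$, since it has one point of each rank. We show that the true factor differs from $1$ by a discrete derivative in the rank, and we move this derivative onto the chain.

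In section \ref{sec:flat} we define flat walks and state the main theorem. Section \ref{sec:chains} studies chains by cyclic shifts and by exchanging adjacent steps. Section \ref{sec:long} shows that very long chains are negligible, which lets us treat the edge and the bulk together. The main theorem is proved in section \ref{sec:proof}.

In section \ref{sec:density} we verify flatness for walks with a density and compute the limit laws. Section \ref{sec:singular} contains the converse, an atomless counterexample, and the exact Diophantine condition for steps with two values. In section \ref{sec:BM} we return to \eqref{eq:Q}: given the limiting Brownian path, the gaps at distinct bulk ranks $un$ are independent exponential variables with rates $\ell(A(u))$.

The closest earlier work is the following. Pitman and Tang proved that $D_{k,n}$ has a limit in law $D_{k,\infty}$ for every walk \cite{PT1}. They also described the whole edge gap process of the Laplace walk, which gives a proof of \eqref{eq:SM} in that case \cite{PT2}. Battilana, Majumdar and Schehr \cite{BMS} extended the computation of \cite{SM} to symmetric Erlang steps. De Bruyne, Majumdar and Schehr \cite{DMS} derived \eqref{eq:SM}, and its analogues for L\'evy flights, for symmetric densities whose characteristic function has a regular expansion at the origin. Their derivation is an asymptotic analysis of generating functions in the style of theoretical physics. The one-gap laws in Corollary \ref{cor:laws} were thus found in \cite{SM,LMS,DMS}. We prove them in general, as marginals of \eqref{eq:intro}, by a different method. Other related work is discussed in section \ref{sec:further}.

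\section{Flat walks}\label{sec:flat}

We write $\Rightarrow$ for convergence in law, using the product topology for sequences and the vague topology for point processes. Lebesgue measure is denoted by $|\cdot|$. Constants $C$ may depend on the walk and on parameters that are held fixed. The \emph{Green function} up to time $N$ is
\[ G_N(J):=\sum_{1\le m\le N}\Pr(S_m\in J). \]
Let $J$ be an interval of length at most $a$. Stopping the walk at its first visit to $J$ gives, for all $x$ and all integers $N,j\ge1$,
\begin{equation}\label{eq:max}
\begin{gathered}
 \sum_{m=0}^N\Pr(x+S_m\in J)\le 1+G_N([-a,a]),\\
 G_{jN}(J)\le j\bigl(1+G_N([-a,a])\bigr).
\end{gathered}
\end{equation}

\begin{Def}
The walk is \emph{flat} if there are positive numbers $\d_N\to0$ such that $G_N(\d_NJ)\to|J|$ for every bounded interval $J$.
\end{Def}

Taking $J=\{0\}$ shows that the positions of a flat walk are a.s.\ distinct. Taking $J$ large shows that $G_\infty([-1,1])=\infty$. So a flat walk is recurrent: it visits every neighborhood of $0$ infinitely often \cite{CF}. By \eqref{eq:max}, $G_{RN}([-a\d_N,a\d_N])$ is bounded in $N$ for fixed $a$ and $R$. We use these facts freely.

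\begin{Lem}\label{lem:clock}
Let $S$ be flat. Every sequence $N\to\infty$ has a subsequence along which
\begin{equation}\label{eq:clock}
 \d_N/\d_{\lfloor Nt\rfloor}\to U(t)\quad\text{and}\quad G_{Nt}(\d_NJ)\to U(t)|J|
\end{equation}
for all bounded intervals $J$ and all continuity points $t>0$ of a nondecreasing, right-continuous function $U$. Moreover $U(1-)\le1\le U(1)$, and
\begin{equation}\label{eq:sub}
 U(t')/t'\le 6\,U(t)/t\qquad\text{for }0<t\le t'.
\end{equation}
\end{Lem}

\begin{proof}
Suppose that $N'\to\infty$ and $\d_N/\d_{N'}\to\rho\in[0,\infty]$. By flatness $G_{N'}([0,\d_N])\to\rho$, and if $\rho<\infty$ then $G_{N'}(\d_NJ)\to\rho|J|$. When $N'\le jN$, \eqref{eq:max} forces $\rho\le3j$. Helly's theorem applied to the functions $t\mapsto G_{Nt}([0,\d_N])$ now gives \eqref{eq:clock} and the bounds at $1$. For \eqref{eq:sub}, apply the bound $\rho\le 3j$ to the pair $\lfloor Nt\rfloor,\lfloor Nt'\rfloor$ with $j=\lfloor t'/t\rfloor+1\le2t'/t$.
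\end{proof}

\begin{Def}
We call $U$ the \emph{clock} of the subsequence, and regard it as a measure on $[0,\infty)$ with an atom $U(0+)$ at $0$. Let $\nu$ be the image of $U(dm)\,dv$, for $v\in[0,1]$, under the map
\[ (m,v)\mapsto(vm,(1-v)m). \]
\end{Def}

Thus $\nu$ splits a duration uniformly into time below and time above a level. For $z\in(0,\infty)^2$ write $[0,z]=[0,z_1]\times[0,z_2]$. The marginals of the convolution power $\nu^{*r}$ have no atoms outside $0$, so $\nu^{*r}[0,z]$ is continuous in $z$. It is at most $(\nu[0,z])^r$.

\begin{Thm}[Poisson gap theorem]\label{thm:main}
Let $S$ be flat. Let $n=k+l$, where $k\le l$ and $k\to\infty$. Pass to a subsequence along which $l/k\to\tau\in[1,\infty]$ and the sequence $N=k$ has a clock $U$. Then
\[ (D_{k+i,n}/\d_k)_{i\in\Z}\ \Rightarrow\ (\cE_i/\Lambda)_{i\in\Z}, \]
where the $\cE_i$ are i.i.d.\ standard exponential variables and $\Lambda$ is independent of them. We have $0<\Lambda<\infty$ a.s., and the law of $\Lambda$ is determined by its moments
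\begin{equation}\label{eq:moments}
 \EV\Lambda^r=(r+1)!\ \nu^{*r}([0,1]\times[0,\tau]).
\end{equation}
\end{Thm}

The case $k>l$ follows by applying the theorem to $-S$. Suitable subsequences always exist. So whenever $k$ and $n-k$ tend to infinity, any fixed number of consecutive gaps at rank $k$, divided by their sum, converge to the uniform law on the simplex.

The proof is completed in section \ref{sec:proof}. It uses the method of moments in the following form. We write $(Z)_r=Z(Z-1)\cdots(Z-r+1)$.

\begin{Lem}\label{lem:mom}
Let $\Xi_N$ be point processes on $\R$. Suppose that $\EV(\Xi_N(J))_r\to m_r|J|^r$ for every $r\geq1$ and every finite union $J$ of bounded intervals, where $m_r\le(r+1)!\,C^r$. Then the $m_r$ are the moments of a variable $\Lambda\ge0$, unique in law, and $\Xi_N$ converges in law to a Poisson process with random rate $\Lambda$.
\end{Lem}

\begin{proof}
The bound on $m_r$ makes all the moment problems below determinate. Hence $\Xi_N(J)\Rightarrow Z_{|J|}$, where $Z_x$ has factorial moments $m_rx^r$. As $x\to\infty$ the moments of $Z_x/x$ tend to $m_r$, which yields $\Lambda$. A Poisson variable with mean $x\Lambda$ has the same factorial moments as $Z_x$. So the means and the avoidance probabilities of $\Xi_N$ converge to those of the stated limit, which is a simple point process. This implies convergence in law \cite[Proposition 16.17]{Kal}.
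\end{proof}

\section{Chains of near-bridges}\label{sec:chains}

In this section and the next two, $S$ is flat, $N$ runs through a sequence with clock $U$, and $\d=\d_N$. Fix $r\ge1$, an index $p\in\{0,\dots,r\}$, and a finite union of intervals $J\subset[-c,c]$.

\begin{Def}
Times $0=t_0<t_1<\dots<t_r$ form a \emph{chain} with \emph{root} $t_p$ if $S_{t_a}-S_{t_p}\in\d J$ for every $a\ne p$. The \emph{counts} $(j,h)$ and \emph{offsets} $(x,y)$ of the chain are
\begin{gather*}
 j:=\#\{0\le t\le t_r: S_t<S_{t_p}\},\qquad h:=t_r-j,\\
 x:=S_0-S_{t_p},\qquad y:=S_{t_r}-S_{t_p}.
\end{gather*}
For $(j,h)\in\Z^2$ let $\pi(j,h;dx,dy)$ be the expected number of chains with these counts and offsets. We write $\pi\{\cdots\}$ for the expected number of chains whose counts satisfy a given condition, and $\pi_p$ when $p$ varies.
\end{Def}

A \emph{near-bridge} is a path $(S_0,\dots,S_m)$ with $m\ge1$ and $|S_m|\le2c\d$. The \emph{mass} of a set of near-bridges is the expected number of $m$ for which $(S_0,\dots,S_m)$ belongs to it. The $r$ segments of a chain, translated to start at $0$, are near-bridges. By independence of the steps, $\pi$ is an image of a restriction of the $r$-fold product of the mass measure.

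\begin{Lem}\label{lem:weak}
For $z\in(0,\infty)^2$ we have $\pi\{j\le z_1N,\ h\le z_2N\}\to|J|^r\nu^{*r}[0,z]$.
\end{Lem}

\begin{proof}
Let $R>z_1+z_2$ be a continuity point of $U$. We need only consider near-bridges of length $m\le RN$. By \eqref{eq:clock}, the mass distribution of $(m/N,S_m/\d)$ converges weakly to $U(dm)\,ds$ on $[0,R]\times[-2c,2c]$. For a near-bridge put
\[ b:=\#\{0\le t<m:S_t<0\},\qquad W:=\#\{0\le t<m:|S_t|\le2c\d\}. \]
The integral of $W$ is at most $(1+G_{RN}([-4c\d,4c\d]))^2$, which is bounded. So $W/N\to0$ in mass.

Shift the steps cyclically by a uniform index $i\in\{0,\dots,m-1\}$. This preserves the mass measure. The first $m$ values of the shifted path are
\begin{equation}\label{eq:shift}
 S_t-S_i\quad(i\le t<m)\qquad\text{and}\qquad S_t-S_i+S_m\quad(0\le t<i).
\end{equation}
Hence the shifted value of $b$ differs from the rank of $S_i$ among $S_0,\dots,S_{m-1}$ by at most the shifted value of $W$. Given the path, this rank is uniform on $\{0,\dots,m-1\}$. It follows that the mass distribution of $(b/N,(m-b)/N,S_m/\d)$ converges weakly to the image of $U(dm)\,dv\,ds$ under $(vm,(1-v)m,s)$.

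Now take the $r$-fold product. Every segment of a chain starts within $c\d$ of the height of the root. So $j$ differs from the sum of the $b$'s of the segments by at most $r$ plus the sum of their $W$'s. The linear map from the $r$ displacements of the segments to $(S_{t_a}-S_{t_p})_{a\ne p}$ has determinant $\pm1$. The chain condition therefore restricts the rescaled displacements to a subset of $[-2c,2c]^r$ with volume $|J|^r$ and null boundary. The claim follows.
\end{proof}

The next lemma says that $\pi$ hardly notices when one point moves from above the root to below it. A flat walk has steps of both signs, so we may fix $\e_0>0$ with $\Pr(X_1>2\e_0)\Pr(X_1<-2\e_0)>0$.

\begin{Def}\label{def:free}
The $a$th pair of steps is \emph{free} if one of the numbers $S_{2a-2}+X_{2a-1}$ and $S_{2a-2}+X_{2a}$ is greater than $\e_0$ and the other is less than $-\e_0$. Let $K_T$ be the number of free pairs among the first $T$ pairs.
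\end{Def}

Exchanging the two steps of a pair moves only its middle point, and does not change which pairs are free. Since $S$ is recurrent, $\sum_a\Pr(|S_{2a}|\le L)=\infty$ for large $L$, so $(S_{2a})$ is recurrent too. Each of its visits to $[-\e_0,\e_0]$ is followed by a free pair with probability bounded below. Thus $K_T\to\infty$ a.s.

Write $\|\cdot\|$ for the total variation norm of a measure in $(x,y)$, and set
\[ \nabla\pi(j,h):=\pi(j,h;\cdot)-\pi(j-1,h+1;\cdot). \]

\begin{Lem}\label{lem:smooth}
For every $R$ we have $\sum_{j+h\le RN}\|\nabla\pi(j,h)\|\to0$.
\end{Lem}

\begin{proof}
Fix $T$, and take $N$ so large that $c\d<\e_0$. The expected number of chains with $t_1<2T$ and $t_r\le RN$ tends to $0$, because $\Pr(|S_m|\le2c\d)\to0$ for each fixed $m\geq1$.

Fix times with $t_1\ge2T$. Condition on everything except the order of the steps within the free pairs among the first $T$. These orders are independent and fair. They affect neither the chain condition nor the offsets. As $|S_{t_p}|\le c\d$ for a chain, $j$ is a constant plus a Binomial$(K_T,\frac12)$ variable, while $j+h=t_r$. The $\ell^1$ distance between this binomial law and its unit shift is twice its largest atom, and so is at most $2(K_T+1)^{-1/2}$.

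Now sum over the times, applying \eqref{eq:max} to the first segment from time $2T$ onwards. The upper limit of the sum in the lemma is at most $C\,\EV(K_T+1)^{-1/2}$, with $C$ independent of $T$. Let $T\to\infty$.
\end{proof}

\section{Long chains}\label{sec:long}

At the edge, the count $h$ may be much larger than $N$. To control it we must know that the Green function of a flat walk grows more slowly than some power less than $1$. We deduce this from Lemma \ref{lem:weak}, by looking at the returns of the walk to its starting height. The same argument will show that $\Lambda>0$.

\begin{Lem}\label{lem:Y}
For $z\in(0,\infty)^2$ there is a variable $Y_z\ge0$ with moments $r!\,\nu^{*r}[0,z]$, and
\begin{equation}\label{eq:Ybound}
 \EV e^{-xY_z}\le\frac1{1+x\,\nu[0,z]}\qquad\text{for }x>0.
\end{equation}
Moreover $\nu([0,1]\times[0,\infty))\le72$, and $U(R)\le432R/\log R$ for $R>1$.
\end{Lem}

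\begin{proof}
Let $\Xi^z_N$ consist of the points $S_m/\d$, for those $m\ge1$ such that at most $z_1N$ of $S_1,\dots,S_m$ are negative and at most $z_2N$ are positive. Then
\[ \EV(\Xi_N^z(J))_r=r!\,\pi_0\{j\le z_1N,\ h\le z_2N\}. \]
By Lemmas \ref{lem:weak} and \ref{lem:mom}, $Y_z$ exists and
\[ \psi(x;z):=\EV e^{-xY_z}=\lim_N\Pr\bigl(\Xi^z_N([0,x])=0\bigr). \]
In particular $\psi$ is nonincreasing in each coordinate of $z$. For small $x$ we have $\psi(x;z)=\sum_{r\ge0}(-x)^r\nu^{*r}[0,z]$, and hence
\[ \psi(x;z)+x\int_{[0,z]}\psi(x;z-z')\,\nu(dz')=1. \]
The left side is analytic in $\operatorname{Re}x>0$, so this identity holds for all $x>0$. The integrand is at least $\psi(x;z)$, which gives \eqref{eq:Ybound}.

Let $R>1$. The times that contribute to $\Xi_N^z$ form an initial segment of the positive integers. Therefore $\Xi_N^{(1,1)}$ equals one of $\Xi_N^{(1,R)}$ and $\Xi_N^{(R,1)}$. Put $v_R=\nu([0,1]\times[0,R])$. By the symmetry of $\nu$,
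\[ 1-xv_1\le\psi(x;(1,1))\le\psi(x;(1,R))+\psi(x;(R,1))\le\frac2{1+xv_R}. \]
We have $1\le U(1)\le v_1\le U(2)\le12$ by Lemma \ref{lem:clock}. The choice $x=1/(2v_1)$ gives $v_R\le6v_1\le72$. On the other hand, by \eqref{eq:sub},
\[ v_R\ge\int_{[0,R]}\min(1,1/m)\,U(dm)\ge\int_1^R\frac{U(m)}{m^2}\,dm\ge\frac{U(R)}{6R}\log R.\qedhere \]
\end{proof}

\begin{Lem}\label{lem:growth}
There is $\gamma>0$ such that, for each $a>0$, all large $N$ and all $R\ge1$,
\[ \sum_{m>RN}\frac Nm\,\Pr(|S_m|\le a\d_N)\le CR^{-\gamma}, \]
where $C$ does not depend on $R$.
\end{Lem}

\begin{proof}
Choose an integer $L$ with $\log L>864$. By Lemma \ref{lem:Y}, every clock has $U(L)<L/2$. Every sequence has a subsequence with a clock, so $\d_N/\d_{LN}\le L/2$ for all large integers $N$. Iterating, $[-a\d_N,a\d_N]$ is covered by $C(L/2)^i$ intervals of length $\d_{L^iN}$. Then \eqref{eq:max} gives
\[ G_{L^iN}([-a\d_N,a\d_N])\le C(L/2)^i\qquad\text{for all }i\ge0. \]
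So the terms with $L^iN<m\le L^{i+1}N$ contribute at most $C2^{-i}$.
\end{proof}

\begin{Lem}\label{lem:tail}
We have $\lim_{R\to\infty}\limsup_N\pi\{j\le N,\ j+h>RN\}=0$.
\end{Lem}

\begin{proof}
Put $a=2c\d$. For $|s|\le a$, let $V_s$ be the number of times $m\ge0$ with
\[ |s+S_m|\le a\qquad\text{and}\qquad\#\{0\le t<m:s+S_t<-a\}\le N. \]
Call such a time \emph{early} if it is among the first $N$ of them. At an early time $m\ge1$, at most $2N$ of the previous positions $s+S_t$ are $\le a$. Since $s+(S_m)_+\le a$, we get
\begin{equation}\label{eq:early}
 |S_m|\le2a\qquad\text{and}\qquad\#\{0\le t<m:S_t\le(S_m)_+\}\le2N.
\end{equation}
By \eqref{eq:shift}, the $i$th cyclic shift can satisfy \eqref{eq:early} only if $S_i$ is one of the $2N$ smallest of $S_0,\dots,S_{m-1}$. Therefore
\begin{equation}\label{eq:early2}
 \Pr(m\text{ is early})\le\min(1,2N/m)\,\Pr(|S_m|\le2a).
\end{equation}
Lemma \ref{lem:growth} now shows that $\EV\min(V_s,N)\le C$, uniformly in $s$. So there is a constant $L$ with $\Pr(V_s>L)\le\frac12$ for all $s$ and all large $N$. The strong Markov property at the $(L+1)$st counted time gives, by induction, $\Pr(V_s>iL)\le2^{-i}$. Hence $\EV V_0$ is bounded and $\EV[V_0;V_0>N]\to0$.

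Call a near-bridge \emph{high} if its length $m$ is counted by $V_0$. The high near-bridges have bounded mass. By \eqref{eq:early2} and Lemma \ref{lem:growth}, those longer than $RN$ have mass at most $\EV[V_0;V_0>N]+CR^{-\gamma}$. If a chain has $j\le N$ then all of its segments are high, and if also $j+h>RN$ then one of them is longer than $RN/r$. The lemma follows.
\end{proof}

Lemmas \ref{lem:weak}, \ref{lem:smooth} and \ref{lem:tail} combine to give everything that we need about chains.

\begin{Prop}\label{prop:chains}
The numbers $\pi\{j\le N\}$ are bounded, and
\[ \Delta:=\sum_{j\le N}\ \sum_{h\in\Z}\|\nabla\pi(j,h)\|\to0. \]
If $l/N\to\tau\in[1,\infty]$, then $\pi\{j\le N,\ h\le l\}\to|J|^r\nu^{*r}([0,1]\times[0,\tau])$.
\end{Prop}

\section{The Poisson gap theorem}\label{sec:proof}

We keep $\d=\d_N$ and $J\subset[-c,c]$. For integers $k,l\ge0$ and $n=k+l$, let $\Xi_{k,l}$ be the point process formed by the points $(M_{i,n}-M_{k,n})/\d$ with $i\ne k$. Put
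\[ w(k,l):=1+\EV\,\Xi_{k,l}([-c,c]). \]

When a chain is cut out of the walk, the two remaining pieces can be joined, at the price of the offsets $x$ and $y$. This leads to the following definition.

\begin{Def}
For $|x|,|y|\le c\d$, the \emph{distorted rank} of time $i$ in a walk of $n$ steps is
\[ b_i:=\#\{0\le t<i:S_t-S_i+x<0\}+\#\{i<t\le n:S_t-S_i+y<0\}. \]
For $k,l\ge0$ and $n=k+l$, set
\[ e_{x,y}(k,l):=\EV\#\{i:b_i=k\},\qquad f_{x,y}(k,l):=\EV\#\{i:b_i\le k\}-(k+1). \]
Both functions are defined to be $0$ on the rest of $\Z^2$.
\end{Def}

\begin{Lem}\label{lem:ends}
For all $(k,l)\in\Z^2$,
\begin{equation}\label{eq:cob}
 e_{x,y}(k,l)=\cf\{k\ge0,\ l\ge0\}+f_{x,y}(k,l)-f_{x,y}(k-1,l+1).
\end{equation}
For $k,l\ge0$ we have $|f_{x,y}(k,l)|\le w(k,l)$.
\end{Lem}

\begin{proof}
The identity follows from the definitions; when $l=-1$ it uses $f_{x,y}(n,0)=0$. If $S_i<M_{k,n}-c\d$ then $b_i\le k$, and if $S_i>M_{k,n}+c\d$ then $b_i\ge k+1$. So the sets $\{i:b_i\le k\}$ and $\{i:S_i\le M_{k,n}\}$ can differ only at times with $|S_i-M_{k,n}|\le c\d$. The second set has $k+1$ elements.
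\end{proof}

\begin{Lem}\label{lem:parts}
Let $w^*(k,l)$ be the maximum of $w(k',l')$ over $0\le k'\le k$ and $0\le l'\le l$. If $k\le N$ then
\begin{equation}\label{eq:key}
 \Bigl|\frac1{r!}\EV(\Xi_{k,l}(J))_r-\sum_{p=0}^r\pi_p\{j\le k,\ h\le l\}\Bigr|\le w^*(k,l)\sum_{p=0}^r\Delta_p ,
\end{equation}
where $\Delta_p$ is the quantity $\Delta$ of Proposition \ref{prop:chains} for $\pi_p$.
\end{Lem}

\begin{proof}
The variable $(\Xi_{k,l}(J))_r/r!$ counts the sets of $r$ times, other than the time of rank $k$, at which the walk is in $M_{k,n}+\d J$. List such a set together with the time of rank $k$ as $i+t_0<\dots<i+t_r$, where $t_0=0$ and $i+t_p$ has rank $k$. The steps between times $i$ and $i+t_r$ form a chain, say with counts $(j,h)$ and offsets $(x,y)$. The other steps form an independent walk of length $(k-j)+(l-h)$. The rank of the root in the whole walk is $j+b_i$, where $b_i$ is the distorted rank of $i$ in this shorter walk. Summing over $i$ and over chains gives
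\[ \frac1{r!}\EV(\Xi_{k,l}(J))_r=\sum_{p=0}^r\sum_{j,h}\int e_{x,y}(k-j,l-h)\,\pi_p(j,h;dx,dy). \]
Insert \eqref{eq:cob}. The indicator contributes $\pi_p\{j\le k,\ h\le l\}$. After a shift of indices, the other two terms contribute
\[ \sum_{j\le k,\ h\le l}\int f_{x,y}(k-j,l-h)\,\nabla\pi_p(j,h)(dx,dy), \]
and Lemma \ref{lem:ends} bounds the integrand by $w^*(k,l)$.
\end{proof}

The error in \eqref{eq:key} involves $w^*$, which is itself a first moment of the kind being estimated. This allows the estimate to close on itself.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $N=k$. First apply \eqref{eq:key} with $r=1$ and $J=[-c,c]$ to every pair $(k',l')$ with $k'\le k$ and $l'\le l$. By Proposition \ref{prop:chains},
\[ w^*(k,l)\le C+o(1)\,w^*(k,l). \]
Since $w^*(k,l)\le n+1$ is finite, it is bounded along our sequence. Now \eqref{eq:key} and Proposition \ref{prop:chains} give, for every $r$ and $J$,
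\[ \EV(\Xi_{k,l}(J))_r\to(r+1)!\,|J|^r\,\nu^{*r}([0,1]\times[0,\tau]). \]
By Lemma \ref{lem:Y} the last factor is at most $72^r$. So Lemma \ref{lem:mom} applies, and $\Xi_{k,l}$ converges to a Poisson process whose random rate $\Lambda$ satisfies \eqref{eq:moments}.

Let $V$ be uniform on $[0,1]$ and independent of $\Lambda$. Comparing moments gives
\begin{equation}\label{eq:VL}
 V\Lambda\stackrel d=Y_{(1,\tau)},
\end{equation}
where $Y_{(1,\infty)}$ is the limit in law of $Y_{(1,R)}$ as $R\to\infty$. By \eqref{eq:Ybound} we have $\EV e^{-xV\Lambda}\le1/(1+x)$ for all $x>0$, so $\Lambda>0$ a.s. The limiting process is thus simple, has no point at $0$, and has infinitely many points on both sides. Consequently the successive points of $\Xi_{k,l}$ on either side of $0$ converge jointly in law, and so do the gaps.
\end{proof}

\section{Walks with a density}\label{sec:density}

Let $\phi(\theta)=\EV e^{i\theta X_1}$. \emph{Cram\'er's condition} is $\limsup_{|\theta|\to\infty}|\phi(\theta)|<1$. Every law with a density satisfies it. It implies that $\rho:=\sup_{|\theta|\ge1}|\phi(\theta)|<1$.

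\begin{Thm}\label{thm:density}
A recurrent walk whose step law is atomless and satisfies Cram\'er's condition is flat, with $\d_N=2/G_N([-1,1])$.
\end{Thm}

\begin{proof}
Recurrence gives $\d_N\to0$. We first show that the measures $\d_NG_N$ converge vaguely to Lebesgue measure. By \eqref{eq:max} their masses on unit intervals are uniformly bounded. Let $\mu$ be a vague limit point, and let $\zeta\in C_c^\infty(\R)$. Convolving $G_N$ with the step law changes it by at most $2$ in total variation. So the bounded continuous function $F(x)=\int\zeta(x+y)\,\mu(dy)$ satisfies $F(x)=\EV F(x+X_1)$. The step law is nonlattice, so $F$ is constant by the Choquet--Deny theorem \cite{CD}. Thus $\mu$ is a multiple of Lebesgue measure, and our choice of $\d_N$ makes the multiple $1$.

Next we pass to small intervals. Fix an even Schwartz function $\chi$ whose Fourier transform is real, has compact support, and equals $1$ on $[-1,1]$. Put $g_m(y)=\EV\chi(y-S_m)$. For $\zeta\in C_c^\infty(\R)$ and $a>0$ write
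\begin{equation}\label{eq:split}
 \EV\,\zeta\Bigl(\frac{x+S_m}a\Bigr)=\int\zeta\Bigl(\frac{x+y}a\Bigr)g_m(y)\,dy+\eta_m(x,a).
\end{equation}
On expressing $\zeta$ as a Fourier integral, we see that $\eta_m$ involves $\phi^m$ only at arguments outside $[-1,1]$. Hence $|\eta_m(x,a)|\le C\rho^m$ uniformly in $x$ and $a$. For fixed $m\geq1$, the other two terms of \eqref{eq:split} tend to $0$ uniformly in $x$ as $a\to0$, because $S_m$ is atomless and $g_m$ is bounded. Therefore
\begin{equation}\label{eq:eta}
 \sup_x\sum_{m\ge1}|\eta_m(x,a)|\ \text{ is bounded in $a$ and tends to $0$ as $a\to0$.}
\end{equation}
By the first paragraph, $\d_N\sum_{m\le N}g_m$ is uniformly bounded and tends to $\int\chi=1$ uniformly on compact sets. Sum \eqref{eq:split} over $m\le N$, with $x=0$ and $a=\d_N$. We obtain $\int\zeta(y/\d_N)\,G_N(dy)\to\int\zeta$, which is flatness.
\end{proof}

When $\d_N$ is regularly varying, the clock is the same for all subsequences.

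\begin{Cor}\label{cor:laws}
Let the step law be atomless and satisfy Cram\'er's condition. Let $k\to\infty$ with $k\le n-k$ and $(n-k)/k\to\tau\in[1,\infty]$.
\begin{enumerate}
\item Suppose that the steps have mean $0$ and variance $\sigma^2<\infty$. Let $Z_1,Z_2$ be independent standard Gaussian variables and $Y=2\min(|Z_1|,\sqrt\tau\,|Z_2|)$. Then for $x>0$,
\[ \Pr\bigl(\sqrt k\,D_{k,n}/\sigma>x\bigr)\to\EV\bigl[(1-xY)e^{-xY}\bigr]. \]
When $\tau=\infty$ the limit law is that of $\cE/(2\chi_3)$.
\item Suppose that $S_m/a_m$ converges to a stable law with index $\alpha\in[1,2]$ and density $g$, and that $\sum1/a_m=\infty$. Put $\beta=1-1/\alpha$ and $1/\d_k=g(0)\sum_{m\le k}1/a_m$. Then the conclusion of Theorem \ref{thm:main} holds along the full sequence, with $U(t)=t^\beta$. If $\alpha>1$ and $\tau=\infty$ then
\[ \Pr(D_{k,n}>x\d_k)\to\sum_{r\ge0}\frac{(r+1)(-\kappa x)^r}{\Gamma(1+r\beta)},\qquad\kappa:=\frac{\Gamma(1+\beta)}{1-\beta}. \]
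If $\alpha=1$ then the limit is $(1+x)^{-2}$ for every $\tau$.
\end{enumerate}
\end{Cor}

\begin{proof}
We begin with (2). Stone's local limit theorem \cite{Stone} gives $\Pr(|S_m|\le1)\sim2g(0)/a_m$. So the walk is recurrent, and by Theorem \ref{thm:density} it is flat with the stated scale. This scale is regularly varying with index $-\beta$, whence $U(t)=t^\beta$. The limiting tail of one gap is $\EV e^{-x\Lambda}$. If $\beta=0$ then $\nu$ is a unit mass at the origin, and $\Lambda$ has the Gamma$(2)$ law. If $\beta>0$ then $\nu([0,s]\times[0,\infty))=s^\beta/(1-\beta)$. So for $\tau=\infty$ we get $\EV\Lambda^r=(r+1)!\,\kappa^r/\Gamma(1+r\beta)$.

In (1) we have $\beta=\frac12$ and $\d_k\sim\sigma\sqrt{\pi/(2k)}$. Thus the rate for $\sqrt kD_{k,n}/\sigma$ is $\Lambda'=\sqrt{2/\pi}\,\Lambda$, which corresponds to $\nu'=\sqrt{2/\pi}\,\nu$. The Laplace transform of $\nu'$ is
\[ \int_0^1\frac{dv}{\sqrt{2(v\lambda+(1-v)\mu)}}=\frac2{\sqrt{2\lambda}+\sqrt{2\mu}}. \]
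If $s$ is an independent exponential time of rate $\lambda$, then $\sqrt s\,|Z_1|$ is exponential of rate $\sqrt{2\lambda}$. It follows that the continuous functions
\[ r!\,(\nu')^{*r}[0,z]\qquad\text{and}\qquad\EV\bigl(2\min(\sqrt{z_1}\,|Z_1|,\sqrt{z_2}\,|Z_2|)\bigr)^r \]
of $z$ have the same Laplace transform, and so are equal. As in \eqref{eq:VL} we conclude that $V\Lambda'\stackrel d=Y$; the case $\tau=\infty$ follows by monotone convergence. Hence $\int_0^x\EV e^{-y\Lambda'}dy=x\,\EV e^{-xY}$, and we differentiate. Finally $V\chi_3\stackrel d=|Z_1|$, so for $\tau=\infty$ the variable $\Lambda'$ has the moments of $2\chi_3$.
\end{proof}

Part (1) with $\tau<\infty$ proves the conjecture of \cite{LMS}. For fixed $k$ the law of $D_{k,n}$ converges in total variation to that of $D_{k,\infty}$ \cite[Proposition 1.2]{PT1}. Letting $n$ grow fast enough with $k$, we obtain \eqref{eq:SM}, the conjecture of \cite{SM}. Neither statement needs symmetry.

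\section{Walks without a density}\label{sec:singular}

We now ask how far flatness is necessary. Say that a walk has \emph{Poisson gaps} if there are $\e_n\to0$ with the following property. Whenever $k/n$ converges in $(0,1)$, every subsequence has a further subsequence along which $(D_{k+i,n}/\e_n)_i\Rightarrow(\cE_i/\Lambda)_i$, for some independent $\Lambda\in(0,\infty)$. By Theorem \ref{thm:main} and Lemma \ref{lem:clock}, a flat walk has Poisson gaps with $\e_n=\d_n$. Put
\[ H_n(J):=\sum_{m=1}^n\Bigl(1-\frac m{n+1}\Bigr)\bigl(\Pr(S_m\in J)+\Pr(-S_m\in J)\bigr). \]

\begin{Thm}\label{thm:converse}
If a walk has Poisson gaps, then $\e_n$ can be chosen so that
\begin{equation}\label{eq:pair}
 H_n(\e_nJ)\to|J|\qquad\text{for every bounded interval }J.
\end{equation}
A symmetric walk has Poisson gaps if and only if it is flat.
\end{Thm}

\begin{proof}
Let $I$ be uniform on $\{0,\dots,n\}$ and independent of the walk. Let $\Xi_n$ consist of the points $(S_t-S_I)/\e_n$ for $t\ne I$. Its mean measure is $H_n(\e_n\,\cdot)$. Choosing a uniform time is the same as choosing a uniform rank. So, averaging the hypothesis over ranks, we find that $\Xi_n(J)$ is tight, that $\liminf\Pr(\Xi_n([0,1])\ge1)>0$, and that
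\begin{equation}\label{eq:trunc}
 \EV\min(\Xi_n(J),L)-\EV\min(\Xi_n(J'),L)\to0
\end{equation}
for every $L$ and all intervals $J,J'$ of equal length.

Let $Z$ count the visits to $[-\e_n,\e_n]$ at times $1,\dots,\lfloor n/2\rfloor$. By \eqref{eq:max} we have $\EV Z^2\le4\EV Z(1+\EV Z)$. If $\EV Z$ tended to infinity along a subsequence, then by the Paley--Zygmund inequality $Z$ would exceed $\frac12\EV Z$ with probability bounded below. Applied to the walk after time $I$, this would contradict tightness. So $\EV Z$ is bounded. By \eqref{eq:max}, the numbers $G_{2n}(\e_nJ)$ and $\EV\,\Xi_n(J)^2$ are then bounded for each $J$.

We may therefore remove the truncation in \eqref{eq:trunc}. Every vague limit point of $H_n(\e_n\,\cdot)$ is thus a positive, finite multiple of Lebesgue measure. Dividing $\e_n$ by $H_n([0,\e_n])$ gives \eqref{eq:pair}.

Now let the walk be symmetric, so that $\phi$ is real. Let
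\[ \zeta(x)=\int_{-1}^1(1-|\theta|)e^{i\theta x}\,d\theta=2(1-\cos x)/x^2. \]
Then $\EV\zeta(S_m/a)\le\EV\zeta(S_{m'}/a)$ for every even $m'\le m$. Summing over $m'$ and using \eqref{eq:max} gives
\begin{equation}\label{eq:mono}
 m\,\Pr(|S_m|\le a)\le C\bigl(1+G_m([-a,a])\bigr).
\end{equation}
Take $n'=\lceil(1+\eta)n\rceil$ with $0<\eta<1$. The average of $G_N$ over $n<N\le n'$ is
\[ \frac{(n'+1)H_{n'}-(n+1)H_n}{2(n'-n)}. \]
By \eqref{eq:mono}, its value on $\e_nJ$ is within $C\eta$ of $G_n(\e_nJ)$ for large $n$. Since $H_{n'}([0,\e_n])$ is bounded, so is $\e_n/\e_{n'}$. By \eqref{eq:pair}, the values of the average on $\e_nJ$ and $\e_nJ'$ then differ by $o(1)$ when $|J|=|J'|$. Let $\eta\to0$. Every limit point of $G_n(\e_n\,\cdot)$ is a multiple of Lebesgue measure, and the multiple is positive because $2G_n\ge H_n$. So the walk is flat with $\d_n=\e_n/G_n([0,\e_n])$.
\end{proof}

The classical identities of Sparre Andersen hold for all symmetric atomless step laws. Universality of the gaps does not extend so far.

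\begin{Prop}
There is a bounded, symmetric, atomless step law whose walk does not have Poisson gaps.
\end{Prop}

\begin{proof}
Let $a_i=2^{-4^i}$ and $X_1=\sum_{i\ge1}\pm a_i$, with independent fair signs. Let $N=N_i$ be the first time at which $G_N([-a_i/2,a_i/2])\ge1$. This value is at most $2$, and $N_i\to\infty$. Chebyshev's inequality and \eqref{eq:max} give
\[ N/2\le G_N([-2\sqrt N,2\sqrt N])\le3(8\sqrt N/a_i+1), \]
so $N\le Ca_i^{-2}$. Up to time $N$ the walk stays within $2Na_{i+1}\le Ca_i^2$ of $a_i\Z$. For large $i$ it follows that $G_N([-Ca_i^2,Ca_i^2])\ge1$. Flatness would force $a_i/\d_N$ to be bounded above and $a_i^2/\d_N$ to be bounded below, which is impossible. Now apply Theorem \ref{thm:converse}.
\end{proof}

On the other hand, two atoms can be enough. Up to scaling, a centered step with two values equals $1-\omega$ with probability $\omega$ and $-\omega$ otherwise, where $0<\omega<1$. For real $x$ write $\|x\|$ for the distance to the nearest integer.

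\begin{Thm}\label{thm:two}
For the walk with these steps, the following are equivalent: it is flat; it has Poisson gaps; $q^2\|q\omega\|\to\infty$ as the integer $q\to\infty$. In that case Corollary \ref{cor:laws}(1) holds for it, with $\sigma^2=\omega(1-\omega)$.
\end{Thm}

\begin{proof}
We have $S_m\in\Z-m\omega$. By the de Moivre--Laplace theorem, $\Pr(S_m=x)\sim(2\pi\sigma^2m)^{-1/2}$ uniformly over the points $x$ of this lattice with $|x|\le\frac12$.

Suppose that $q^2\|q\omega\|\to\infty$, and put $\d=\sigma\sqrt{\pi/(2N)}$. We use standard facts about the denominators $q_i$ of the convergents of $\omega$ \cite{Khin}. They grow at least geometrically, $\|q_i\omega\|<1/q_{i+1}$, and $\|m\omega\|\ge\|q_i\omega\|$ for $0<m<q_{i+1}$. The second fact implies that any $q_i$ consecutive multiples of $\omega$ place $q_is+O(1)$ points in any arc of length $s$ modulo $1$. With our hypothesis it also gives $q_{i+1}=o(q_i^2)$.

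Fix an interval $J$, and let $n(M)$ be the number of $m\in\{1,\dots,M\}$ with $-m\omega\in\d J$ modulo $1$. For fixed $\eta>0$, the largest denominator $q\le\eta N$ satisfies $q\d\to\infty$. Counting in blocks of length $q$ and letting $\eta\to0$, we get $n(\lfloor tN\rfloor)/(N\d)\to t|J|$ for each $t>0$. By partial summation,
\[ \sum_{\eta N<m\le N}\Pr(S_m\in\d J)\to(1-\sqrt\eta)\,|J|. \]
The terms with $m\le\eta N$ total at most $C\sum_MM^{-1/2}n(M)$, summed over the powers of two $M\le2\eta N$. Let $q=q(M)$ be the largest denominator that is at most $M$. If $q\ge1/\d$, counting in blocks gives $n(M)\le C\d M$, and these $M$ contribute at most $C\sqrt\eta$. If $q<1/\d$, counting in blocks gives $n(M)\le CM/q$. Also $n(M)\le C\d/\|q\omega\|$, since $0,\omega,\dots,M\omega$ are $\|q\omega\|$-separated modulo $1$. The $M$ that share a given $q<1/\d$ therefore contribute at most
\[ C\sum_MM^{-1/2}\min\Bigl(\frac Mq,\frac\d{\|q\omega\|}\Bigr)\le C\Bigl(\frac{q\d}{q^2\|q\omega\|}\Bigr)^{1/2}. \]
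They contribute nothing unless $\|q\omega\|\le C\d$, and over such $q$ the minimum of $q^2\|q\omega\|$ tends to infinity with $N$. The sum of $(q\d)^{1/2}$ over the denominators $q<1/\d$ is bounded. So these terms vanish in the limit, and the walk is flat with scale $\d$. This is all that was used to prove Corollary \ref{cor:laws}(1).

Conversely, suppose that the walk has Poisson gaps, so that \eqref{eq:pair} holds. Taking $J=\{0\}$ shows that $\omega$ is irrational. Suppose that $q^2\|q\omega\|\le L$ for infinitely many $q$. We may take each such $q$ coprime to the integer nearest $q\omega$. Put $n=\lfloor q^2/(4L)\rfloor$. If $m\le n$ is not a multiple of $q$, then $\|m\omega\|\ge(1-m\|q\omega\|)/q\ge3/(4q)$. Hence
\[ H_n\bigl([-\tfrac1{2q},\tfrac1{2q}]\bigr)\le C\sum_{j\le n/q}(jq)^{-1/2}\le C, \]
and by \eqref{eq:pair} the numbers $q\e_n$ are bounded below. So for fixed $x>0$ we have $\limsup H_n([-Lx/q,Lx/q])\le Cx$. But for small $x$, the times $m=jq$ with $j\le xq$ alone contribute at least $\sqrt x/C$ in the limit. This is a contradiction as $x\to0$.
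\end{proof}

The condition holds for almost every $\omega$ and, by Roth's theorem, for every irrational algebraic $\omega$.

\section{Gaps and the quantile transform of Brownian motion}\label{sec:BM}

In this section the steps have mean $0$ and variance $1$, and their law is atomless and satisfies Cram\'er's condition. We use the notation of \eqref{eq:Q}. Recall that $\ell$ is continuous and that $A$ is continuous and strictly increasing.

\begin{Thm}\label{thm:BM}
Let $0<u_1<\dots<u_d<1$ and $k_a/n\to u_a$. Jointly with $S_{\lfloor n\,\cdot\rfloor}/\sqrt n\Rightarrow B$, we have
\[ \bigl(\sqrt n\,D_{k_a+i,n}\bigr)_{1\le a\le d,\ i\in\Z}\ \Rightarrow\ \bigl(\cE_{a,i}/\ell(A(u_a))\bigr)_{1\le a\le d,\ i\in\Z}, \]
where the $\cE_{a,i}$ are i.i.d.\ standard exponential variables independent of $B$.
\end{Thm}

By \eqref{eq:Q}, the rate at $u$ is exactly $2Q(B)(u)$ as long as $A(u)\le\min(0,B(1))$. The identity of \cite{AFP} says that $Q(B)$ starts like Brownian motion seen from its minimum, hence like a three-dimensional Bessel process. This explains the variable $2\chi_3$ in \eqref{eq:SM}.

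For the proof, let $k/n\to u\in(0,1)$, let $l=n-k$, and let $I$ be the time at which $S_I=M_{k,n}$. The \emph{forward part} is $(S_{I+t}-S_I)_{0\le t\le n-I}$, and the \emph{backward part} is $(S_{I-t}-S_I)_{0\le t\le I}$. We first show that events which are rare for the walk remain rare for these parts.

\begin{Lem}\label{lem:transfer}
Let $\mathcal A_n$ be measurable sets of finite paths, and put
\[ \theta:=\limsup_n\frac1n\sum_{m=0}^n\Pr\bigl((S_0,\dots,S_m)\in\mathcal A_n\bigr). \]
For every $\eta\in(0,1)$, the upper limit of the probability that the forward part lies in $\mathcal A_n$ is at most $C(\sqrt\eta+\theta/\eta)$, where $C$ depends only on $u$ and the step law. The same holds for the backward part, with $-S$ in place of $S$.
\end{Lem}

\begin{proof}
By Sparre Andersen's theorem, the probability that exactly $j$ of $S_1,\dots,S_{j+h}$ are negative is $\Pr(S_1,\dots,S_j<0)\,\Pr(S_1,\dots,S_h>0)$. For a centered walk of finite variance this is at most $C((j+1)(h+1))^{-1/2}$; see \cite[XII.7--8 and XVIII.5]{Feller}.

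A fixed time has rank $k$ exactly when, for some $(j,h)$, the path after it has $j$ points below and $h$ above it, and the path before it has $k-j$ below and $l-h$ above. These two paths are independent, and the time is $n-j-h$. Sum over $j\le k$ and $h\le l$. For the terms with $\min(k-j,l-h)<\eta n$, use the bound above for both paths; their total is at most $C\sqrt\eta+o(1)$. In the other terms the backward factor is at most $C/(\eta n)$, so their total is at most $C\theta/\eta+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BM}]
By Donsker's theorem and Theorem \ref{thm:main}, we may pass to a joint subsequential limit $(B,\Gamma^1,\dots,\Gamma^d)$ of the path and the $d$ rescaled gap sequences. Each $\Gamma^a$ has the form $(\cE_{a,i}/\Lambda_a)_i$ with i.i.d.\ exponential numerators, and $\Lambda_a$ is a function of $\Gamma^a$ by the law of large numbers. Sorting is a contraction in the uniform norm, so $M_{k_a,n}/\sqrt n$ converges jointly to $A(u_a)$. Fix $a$, and write $k=k_a$ and $u=u_a$.

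\emph{Step 1: $\Lambda_a=\ell(A(u))$.} Let $\zeta\in C_c^\infty(\R)$ be a probability density, and put $\zeta_s(x)=\zeta(x/s)/(s\sqrt n)$. Let $p_t$ be the centered Gaussian density of variance $t$. By Fourier inversion, the functions $g_m$ in \eqref{eq:split} satisfy $\sup_y|g_m(y)-p_m(y)|=o(m^{-1/2})$. The function $y\mapsto\int_0^tp_v(y)\,dv$ is $1$-Lipschitz. So \eqref{eq:split} and \eqref{eq:eta} give
\[ \sum_{t=1}^m\EV\zeta_s(x+S_t)=\int_0^{m/n}p_v(x/\sqrt n)\,dv+O(s/\sqrt n)+o(1), \]
uniformly in $x$ and $m\le n$, both for $s=R/\sqrt n$ and for $s=\e\sqrt n$. Here $R\ge1$ and $\e\le1$ are fixed. Let $F=\zeta_{R/\sqrt n}-\zeta_{\e\sqrt n}$. Expanding the square and using the Markov property, for $m\le n$ we get
\begin{align*}
 \EV\Bigl(\sum_{t=1}^mF(S_t)\Bigr)^2
 &\le\Bigl(\sup|F|+2\sup_{x,\,m'\le n}\Bigl|\sum_{t=1}^{m'}\EV F(x+S_t)\Bigr|\Bigr)\sum_{t=1}^n\EV|F(S_t)|\\
 &\le C(1/R+\e)+o(1).
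\end{align*}
The same holds for $-S$. By Chebyshev's inequality and Lemma \ref{lem:transfer}, $\sum_{t\ne I}F(S_t-S_I)$ tends to $0$ in probability when first $n\to\infty$ and then $R\to\infty$ and $\e\to0$. As $n\to\infty$ this sum converges in law to
\[ \frac1R\sum_x\zeta(x/R)-\frac1\e\int_0^1\zeta\Bigl(\frac{B(t)-A(u)}\e\Bigr)dt, \]
where $x$ runs over the nonzero points of the configuration with gaps $\Gamma^a$. The first term tends to $\Lambda_a$ as $R\to\infty$, and the second tends to $\ell(A(u))$ as $\e\to0$.

\emph{Step 2: shifting $\Gamma^a$ alone preserves the joint law.} Fix $\eta>0$. Among the first $T$ pairs of steps of the forward part, let $K$ be the number that are free in the sense of Definition \ref{def:free}. Let $\xi$ be the number of these whose middle point is below $S_I$. Call the walk \emph{good} if
\[ I+2T\le n\qquad\text{and}\qquad\xi+1\le(1+\eta)(K-\xi). \]
For a walk viewed from a fixed time, $K\to\infty$ and $\xi/K\to\frac12$ in probability as $T\to\infty$. By Lemma \ref{lem:transfer} we can choose $T$ so that, for large $n$, the walk is good with probability at least $1-\eta$.

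For a good walk, choose uniformly one of the $K-\xi$ free pairs whose middle point is above $S_I$, and exchange its steps. In the resulting walk $S'$, time $I$ has rank $k+1$. Each $S'$ arises from at most $\xi+1$ good walks, each time with probability $1/(K-\xi)$. Exchanging two given steps preserves the law of $S$. Hence
\[ \Pr(S\text{ is good},\ S'\in\cdot\,)\le(1+\eta)\,\Pr(S\in\cdot\,). \]
Only one point has moved. Its old and new positions are at distance more than $\e_0$ from $S_I$, and within $2\max_t|X_t|$ of it, which is $o(\sqrt n)$ in probability. So with probability tending to $1$ on the good event, any fixed finite set of gaps of $S'$ around rank $k+1$ agrees with that of $S$ around rank $k$. The gaps around the other ranks $k_b$ are unchanged, since $A(u_b)\ne A(u)$, and the rescaled path changes by $o(1)$.

Let $n\to\infty$ and then $\eta\to0$. The joint law of $(B,\Gamma^1,\dots,\Gamma^d)$ is at most the joint law obtained by shifting $\Gamma^a$ by one place. Both are probability measures, so they are equal.

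\emph{Step 3: independence.} By Steps 1 and 2, the shift of $(\cE_{a,i})_i=\ell(A(u))\Gamma^a$ preserves its joint law with $B$ and the other sequences. Let $\Phi$ be a bounded function of $(\cE_{a,i})_i$, and $\Psi$ a bounded function of $B$ and the other sequences. In $\EV[\Phi\Psi]$ we may replace $\Phi$ by its average over any number of shifts. An i.i.d.\ sequence is ergodic, so $\EV[\Phi\Psi]=\EV\Phi\,\EV\Psi$. This holds for every $a$, and identifies the limit.
\end{proof}

\section{Further connections}\label{sec:further}

The identity of Wendel \cite{Wendel} expresses the law of $M_{k,n}$ through a maximum and an independent minimum. It determines the mean of a gap but not its law, which depends on two order statistics jointly. The combinatorial input of Theorem \ref{thm:main} is more elementary: cyclic shifts make the time that a bridge spends below its starting point uniform. This fact goes back to Sparre Andersen \cite[XII.8]{Feller}. Its version for L\'evy bridges \cite{FG} is the continuous counterpart of the measure $\nu$.

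Visits near a fixed \emph{position} have a long history. Darling and Kac \cite{DK} obtained Mittag-Leffler laws for occupation times by the method of moments, and Lemma \ref{lem:Y} follows their scheme. P\`ene, Saussol and Zweim\"uller \cite{PSZ} found the limit laws of hitting times of shrinking intervals, for walks in a stable domain of attraction that satisfy Cram\'er's condition. Near a fixed \emph{rank}, the factor $r!$ of Darling and Kac becomes $(r+1)!$, because the root can be any of the $r+1$ marked visits. The two rates are related by \eqref{eq:VL}.

The distinction between a gap with a fixed label and an average over labels is familiar from random matrices, where the former was treated by Tao \cite{Tao} and by Erd\H os and Yau \cite{EY}. Here the passage to a fixed label is Lemma \ref{lem:parts}. The extraction of a binomial component in Lemma \ref{lem:smooth} is a device from the theory of local limit theorems; see McDonald \cite{McD}.

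We leave two questions open. For asymmetric walks, Theorem \ref{thm:converse} gives only the symmetrized condition \eqref{eq:pair}, and we do not know whether Poisson gaps always imply flatness. Also, our results concern gaps of typical size. They do not cover the rare large gaps studied in \cite{SM,DMS}, which govern the high moments.

\end{document}
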